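# A short proof of the coarse Menger theorem for two paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Papasoglu proved that two subsets of a graph or geodesic space are either separated by a set of diameter at most $K$, or joined by two paths at distance at least $K/272$. We give a short, self-contained proof that reads both paths off a single nearly cheapest augmenting route. The proof includes their clause on prescribed endpoints, and replaces $272$ by any constant greater than $60$.

## 1. Introduction

An *$A$–$Z$ path* is a path that starts in $A$ and ends in $Z$. Balls are closed, and graphs may be infinite. We allow a path to revisit points. This is harmless, since every path contains a simple path with the same ends.

Our subject is the coarse Menger theorem of Georgakopoulos and Papasoglu.

**Theorem A** ([5, Theorem 8.1]). *Let $X$ be a connected graph or a geodesic metric space, let $A,Z\subseteq X$, and let $K>0$. Then either*

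1. *some set of diameter at most $K$ meets every $A$–$Z$ path, or*
2. *there are two $A$–$Z$ paths at distance at least $K/272$. Moreover, given $a\in A$ and $z\in Z$, the paths can be chosen with $a$ and $z$ among their four endpoints.*

### Previous work

I know of three proofs of the two-path theorem.

- Georgakopoulos and Papasoglu [5] select a "perfect crossing sequence" of bridges over a geodesic. They merge nearby bridges into "meta-bridges" and bound the "join-trees" that arise.
- Independently, Albrechtsen, Huynh, Jacobs, Knappe and Wollan [2] proved that a finite graph has either two $A$–$Z$ paths at distance at least $D$, or a ball of radius $129D$ meeting all $A$–$Z$ paths. They select an interlaced system of intervals and merge the corresponding components into "fruit trees". This is the best previous constant I know for general $D$, and it is the one used in the 2026 papers [1, 3].
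- Nguyen, Scott and Seymour [6, Section 3] gave a simpler proof, with radius $161$ for $D=3$. Other distances follow from a reduction of McCarty and Seymour [2, Theorem 4]. The proof uses three lemmas on intervals, and then merges components along "joints" into "supercomponents". The same paper shows that the analogue for three paths is false.

As Albrechtsen observes [1, Section 3], these proofs share a strategy. Each selects a well-spaced family of detours around a geodesic, merges detours that come too close, and then proves that the merging stays under control.

### What is new

The proof below needs neither a selection procedure nor a merging procedure. We put a cost on augmenting routes and take one of nearly minimum cost. Each property we need follows by comparing this route with one obvious alternative. No outside result is needed, not even Menger's theorem. We obtain the following stronger statement.

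**Theorem 1.** *Let $X$ be a geodesic metric space, let $A,Z\subseteq X$, and let $\gamma$ be a geodesic from any $a\in A$ to any $z\in Z$. Let $R>30r>0$. Then either*

1. *some ball of radius $R$ centred on $\gamma$ meets every $A$–$Z$ path, or*
2. *there are two $A$–$Z$ paths at distance at least $r$, such that one starts at $a$ and one (possibly the same) ends at $z$.*

Section 3 deduces Theorem A. It also gives radius $30(D-1)$ for graphs, in place of $129D$, and so $60$ in place of $161$ when $D=3$.

Several ingredients come from [2, 5, 6]: the tube around a geodesic, the detour obtained by avoiding a ball, and the alternating assembly of the two paths. The assembly is that of the classical augmenting-path proof of Menger's theorem; coarse augmenting sequences also appear in [4]. The new ingredient is the cost function.

## 2. Proof of Theorem 1

Assume that the first outcome fails. Rescale so that $R=30$. Then $r<1$, and we put $\varepsilon=(1-r)/10$, so that $0<\varepsilon<0.1$.

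We first move the terminals away from $\gamma$. Attach a new pendant segment of length $5$ at each point of $A$, and let $A'$ be the set of free ends. Do the same for $Z$, using different segments, to obtain $Z'$. The enlarged space is geodesic and contains $X$ isometrically. We work in it until the last paragraph of the proof. Every ball of radius $30$ centred on $\gamma$ is avoided by some $A$–$Z$ path, and hence by its extension to an $A'$–$Z'$ path.

For each point $v$, fix a nearest point $\bar v$ of $\gamma$. Define the *position* and the *depth* of $v$ by
$$
t(v)=\frac{d(a,\bar v)}{10},\qquad \delta(v)=\max\{0,\;4.5-d(v,\gamma)\}.
$$
The function $\delta$ is $1$-Lipschitz. The *tube* is $T=\{v: d(v,\gamma)\le 4.5\}$, and its *rim* is $\{v:d(v,\gamma)=4.5\}$. The sets $A'$ and $Z'$ lie outside $T$. Since $\gamma$ is a geodesic,
$$
d(u,v)\ \ge\ 10\,|t(u)-t(v)|-9\qquad\text{for all }u,v\in T. \tag{1}
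$$

### The route

A *route* is a finite sequence of moves, each starting where the previous one ends. Its cost is the sum of the costs of its moves. There are three kinds of move.

- A **step** follows any geodesic, and costs its length.
- A **free move** follows any path on which $\delta=0$, and costs nothing.
- A **jump** goes directly from a rim point $x$ to a rim point $y$, without following a path, and costs
$$
c(x,y)=\max\{2,\;5+t(y)-t(x)\}.
$$

The point of this formula is that a jump between equal positions costs $5$, which is more than two cheapest jumps and less than three.

Routes from $A'$ to $Z'$ exist, since a single step is one. **Fix a route from $A'$ to $Z'$ whose cost exceeds the infimum over all such routes by less than $\varepsilon$.** Steps and free moves can be subdivided at any point without changing the cost. Hence:

> $(*)$ Every portion of the fixed route costs less than $\varepsilon$ plus the cost of any route with the same start and end.

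Let the jumps of the route be $x_1\to y_1,\ \dots,\ x_n\to y_n$, in order; possibly $n=0$. Let $y_0\in A'$ be its start and $x_{n+1}\in Z'$ its end. The jumps cut the route into paths $S_0,\dots,S_n$, where $S_i$ runs from $y_i$ to $x_{i+1}$ and may be a single point. Both ends of each $S_i$ have depth $0$.

### Four comparisons

**Claim 1.** *If $u\in S_i$ and $v\in S_j$ with $i\ne j$, then $d(u,v)>\delta(u)+\delta(v)+2-\varepsilon$.*

*Proof.* Say $i<j$. Between $u$ and $v$, the route pays at least $\delta(u)$ to reach the end of $S_i$, at least $2$ for a jump, and at least $\delta(v)$ to get from the start of $S_j$ to $v$. Apply $(*)$, comparing with a single step from $u$ to $v$. ∎

**Claim 2.** *Every point $v$ of every $S_i$ satisfies $d(v,\gamma)>1$.*

*Proof.* We may assume $\delta(v)>0$. On $S_i$, let $p$ be the last rim point before $v$, and let $q$ be the first one after $v$. The portion from $p$ to $q$ consists of steps, so its cost $L$ satisfies $L\ge d(p,q)$ and $L\ge 2\delta(v)$. Compare it with the jump $p\to q$. By $(*)$ and (1),
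$$
L<5+\frac{L+9}{10}+\varepsilon<6+\frac L{10}.
$$
Thus $L<7$, and so $\delta(v)<3.5$. ∎

The next claim says that all jumps go backwards. It is the only place where we use the failure of the first outcome.

**Claim 3.** *For $1\le i\le n$ we have $t(x_i)-t(y_i)>1-\varepsilon$.*

*Proof.* Put $\Delta=t(y_i)-t(x_i)$, and let $m$ be the point of $\gamma$ midway between $\bar x_i$ and $\bar y_i$. Take an $A'$–$Z'$ path $W$ that avoids the ball of radius $30$ about $m$. Every $v\in W\cap T$ satisfies
$$
30<d(v,m)\le 4.5+10\,|t(v)-t(m)|.
$$
So $v$ is either *left*, meaning $t(v)<t(m)-2.55$, or *right*, meaning $t(v)>t(m)+2.55$. By (1), the sets of left and right points are at positive distance from each other. They partition the closed set $W\cap T$, so both are closed.

Let $q$ be the first right point of $W$, or the end of $W$ if there is none. Let $p$ be the last left point before $q$, or the start of $W$ if there is none. Strictly between $p$ and $q$, the path $W$ avoids $T$. By continuity, this part of $W$ is a free move from $p$ to $q$. Moreover, $p$ is a left rim point or lies in $A'$, and $q$ is a right rim point or lies in $Z'$.

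Replace the jump $x_i\to y_i$ by the jump $x_i\to p$, this free move, and the jump $q\to y_i$. If $p\in A'$, simply start the new route at $p$; if $q\in Z'$, end it at $q$. The result is a route from $A'$ to $Z'$ with at most two new jumps, each of cost at most $\max\{2,\ 5+\Delta/2-2.55\}$. By the choice of our route,
$$
5+\Delta\ \le\ c(x_i,y_i)\ <\ \max\{4,\ 4.9+\Delta\}+\varepsilon .
$$
Since $\varepsilon<0.1$, the maximum must be $4$. Hence $-\Delta>1-\varepsilon$. ∎

Put $x_0=a$ and $y_{n+1}=z$.

**Claim 4.** *For $1\le i\le n$, each of $t(x_i),t(y_{i+1})$ exceeds each of $t(x_{i-1}),t(y_i)$ by more than $1-\varepsilon$.*

*Proof.* Write $c_j=c(x_j,y_j)$. For $1\le j<k\le n$, compare the portion from $x_j$ to $y_k$ with a single jump. By $(*)$ we have $c(x_j,y_k)>c_j+\dots+c_k-\varepsilon>2$, and therefore
$$
5+t(y_k)-t(x_j)>c_j+\dots+c_k-\varepsilon. \tag{2}
$$
Every jump costs at least $2$, and $c_i\ge 5+t(y_i)-t(x_i)$. This gives the four inequalities:
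$$
\begin{aligned}
t(x_i)-t(y_i)&>1-\varepsilon &&\text{by Claim 3;}\\
t(y_{i+1})-t(y_i)&>2-\varepsilon &&\text{by (2) with }(j,k)=(i,i+1),\text{ if }i<n;\\
t(x_i)-t(x_{i-1})&>2-\varepsilon &&\text{by (2) with }(j,k)=(i-1,i),\text{ if }i>1;\\
t(y_{i+1})-t(x_{i-1})&>1-\varepsilon &&\text{by (2) with }(j,k)=(i-1,i+1),\text{ if }1<i<n.
\end{aligned}
$$
The excluded cases involve $x_0$ or $y_{n+1}$. They follow from the listed ones, because $t(x_0)\le t(y_1)$ and $t(y_{n+1})\ge t(x_n)$. ∎

### The two paths

For $0\le i\le n$, let $\gamma_i$ be the subpath of $\gamma$ between $\bar x_i$ and $\bar y_{i+1}$. Let $C_i$ be the path that follows a geodesic from $x_i$ to $\bar x_i$, then $\gamma_i$, and then a geodesic from $\bar y_{i+1}$ to $y_{i+1}$. Call its first and last parts its *legs*. The legs at $x_0$ and $y_{n+1}$ are trivial.

The path $S_i$ ends where $C_{i+1}$ starts, and $C_i$ ends where $S_{i+1}$ starts. So we can form two paths, each with $n+1$ pieces:
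$$
P=S_0\,C_1\,S_2\,C_3\cdots,\qquad Q=C_0\,S_1\,C_2\,S_3\cdots .
$$
They start at $y_0\in A'$ and at $a$ respectively. They end, in some order, at $x_{n+1}\in Z'$ and at $z$. To show that $d(P,Q)\ge r$, we check the three types of pairs of pieces.

**$S_i$ and $S_j$, with $i\neq j$.** Their distance is at least $2-\varepsilon>r$ by Claim 1.

**$C_i$ and $C_j$, with $i\ne j$.** By Claim 4, the subpaths $\gamma_0,\dots,\gamma_n$ occur in this order along $\gamma$, with gaps longer than $10-10\varepsilon$. Each $C_i$ lies within $4.5$ of $\gamma_i$. Hence $d(C_i,C_j)\ge 1-10\varepsilon=r$.

**$C_i$ and $S_j$, with $i\equiv j\pmod 2$.** Let $u\in C_i$ and $v\in S_j$. If $u\in\gamma$, then $d(u,v)>1>r$ by Claim 2. Otherwise $u$ lies on a leg whose rim end $w$ belongs to $S_{i-1}$ or $S_{i+1}$. The leg is a shortest path from $w$ to $\gamma$, so $d(w,u)=\delta(u)$. Since $j\ne i\pm1$, Claim 1 gives
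$$
\delta(v)+2-\varepsilon\ <\ d(w,v)\ \le\ \delta(u)+d(u,v)\ \le\ \delta(v)+2\,d(u,v).
$$
Hence $d(u,v)>1-\varepsilon/2>r$.

Finally, collapse each pendant segment to its point of attachment. Each of $P,Q$ meets $X$, since it either has an end in $\{a,z\}$ or joins two different pendant segments. It therefore contains the attachment point of every pendant segment that it meets. So the collapse turns $P$ and $Q$ into $A$–$Z$ paths in $X$ that are contained in $P$ and $Q$ respectively. These are at distance at least $r$, one starts at $a$, and one ends at $z$. This proves Theorem 1. ∎

## 3. Graphs, and Theorem A

**Corollary 2.** *Let $G$ be a connected graph, let $A,Z\subseteq V(G)$, let $a\in A$ and $z\in Z$, and let $k\ge0$ be an integer. Then either the ball of radius $30k$ about some vertex meets every $A$–$Z$ path, or there are two $A$–$Z$ paths at distance at least $k+1$ with $a$ and $z$ among their endpoints.*

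*Proof.* Regard $G$ as a geodesic space with edges of length $1$. Apply Theorem 1 with $r=k+1/200$ and $R=30k+1/4$.

In the first outcome, choose a vertex $w$ within $1/2$ of the centre of the ball. Every $A$–$Z$ path of $G$ is at distance at most $30k+3/4$ from $w$. This distance is an integer, so it is at most $30k$.

In the second outcome, the two paths contain paths of $G$ with the same ends. Their distance is an integer greater than $k$. ∎

The case $k=0$ is Menger's theorem for two paths.

*Proof of Theorem A.* If $A$ or $Z$ is empty, the empty set gives the first outcome. Otherwise, note that a ball of radius at most $K/2$ has diameter at most $K$. For a geodesic space, apply Theorem 1 with $R=K/2$ and any positive $r<K/60$, for instance $r=K/272$. For a graph, apply Corollary 2 with $k=\lfloor K/60\rfloor$, so that $30k\le K/2$ and $k+1>K/60$. ∎

Disconnected graphs need no further argument. If two components contain $A$–$Z$ paths, those paths are at infinite distance. Otherwise at most one component matters. The endpoint clause then applies to $a$ and $z$ in a common component.

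## References

1. S. Albrechtsen, *A coarse Menger theorem for hyperbolic graphs, finitely presented groups, and more*, arXiv:2606.17605 (2026).
2. S. Albrechtsen, T. Huynh, R. W. Jacobs, P. Knappe and P. Wollan, *A Menger-type theorem for two induced paths*, SIAM J. Discrete Math. 38 (2024), 1438–1450; arXiv:2305.04721.
3. J. Baligács, V. Blažej, J. Czyżewska, M. Pilipczuk and E. Protopapas, *A coarse block-cut tree theorem*, arXiv:2607.07111 (2026).
4. A. Divoux, T. Nguyen, A. Scott and P. Seymour, *Asymptotic structure. V. The coarse Menger conjecture in bounded path-width*, arXiv:2509.08762.
5. A. Georgakopoulos and P. Papasoglu, *Graph minors and metric spaces*, Combinatorica 45 (2025); arXiv:2305.07456.
6. T. Nguyen, A. Scott and P. Seymour, *A counterexample to the coarse Menger conjecture*, J. Combin. Theory Ser. B 173 (2025), 68–82; arXiv:2401.06685.
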